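\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\id}{\operatorname{id}}
\allowdisplaybreaks

\title{Optimal curvature criteria for stochastic completeness\\ and conservation of mass on weighted graphs}
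\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the Bakry--\'Emery curvature of a complete, locally finite weighted graph may tend to $-\infty$ without destroying stochastic completeness. Let $\rho$ be an intrinsic distance to a vertex, with finite balls and finite jump size, and assume $\CD(-k(\rho),n)$ with $k$ increasing and doubling. The graph is stochastically complete if
\[
 n<\infty\ \text{ and }\ \int^\infty\frac{\mathrm dr}{\sqrt{k(r)}}=\infty,
 \qquad\text{or}\qquad
 n=\infty\ \text{ and }\ \int^\infty\frac{\mathrm dr}{r\,k(r)}=\infty.
\]
Both tests are sharp for every such $k$, and the first is the Varopoulos--Hsu test from Riemannian geometry. No lower bound on the measure or the jump rates and no upper bound on the degree is assumed. In particular, the theorem of Hua and Lin for constant curvature bounds holds without its non-degeneracy hypothesis, as do the gradient estimates for the heat semigroup.

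For $n<\infty$ we also construct a regularized distance whose Laplacian is $O(\sqrt{k(\rho)})$. Under the first test this gives cut-off functions with uniformly small Laplacian, the Feller property and an $\ell^1$-Liouville theorem. It also gives uniqueness and mass balance for possibly unbounded solutions of the filtration equation with integrable flux. Under $\CD(K,n)$ with $K$ constant and $n<\infty$, comparison and conservation of mass in this class characterize completeness.
\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold. By a theorem of Yau~\cite{Yau}, a lower bound on the Ricci curvature prevents Brownian motion from reaching infinity in finite time, that is, $M$ is stochastically complete. Varopoulos~\cite{Var} and Hsu~\cite{Hsu} found how much negative curvature can be tolerated. It suffices that $\mathrm{Ric}\ge-k(r)$ on the ball of radius $r$ about a fixed point, where
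\begin{equation}\label{eq:VH}
 \int_1^\infty\frac{\mathrm dr}{\sqrt{k(r)}}=\infty .
\end{equation}
Bakry~\cite{Bakry} extended Yau's theorem to weighted manifolds with no bound on the dimension. Quadratic curvature bounds also give uniqueness of integrable solutions of the heat equation~\cite{Li}, and cut-off functions with controlled Laplacian, which are a basic tool for porous medium and fast diffusion equations~\cite{BS}. The purpose of this paper is to prove the corresponding results on graphs.

Let $G=(X,w,\mu)$ be a connected, locally finite weighted graph with symmetric edge weight $w$ and vertex measure $\mu>0$. Writing $\nabla_{xy}f=f(y)-f(x)$, the non-negative Laplacian and the carr\'e du champ are
\[
 \Delta f(x)=-\frac1{\mu(x)}\sum_{y}w(x,y)\nabla_{xy}f,
 \qquad
 \Gamma(f,g)(x)=\frac1{2\mu(x)}\sum_{y}w(x,y)\nabla_{xy}f\,\nabla_{xy}g ,
\]
and we put $\Gamma f=\Gamma(f,f)$. The graph is \emph{stochastically complete} if its minimal heat semigroup satisfies $P_t1=1$.

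This property governs nonlinear diffusion too. Let $\mathcal I$ be the class of continuous, increasing, nonconstant $\phi\colon\R\to\R$ with $\phi(0)=0$, and let $\Phi u=\phi\circ u$. Given a killing term $\kappa\colon X\to[0,\infty)$, put $\Delta_\kappa=\Delta+\kappa/\mu$ and consider the filtration equation
\begin{equation}\tag{GPME}\label{eq:GPME}
 (\partial_t+\Delta_\kappa\Phi)u=0\quad\text{on }(0,T)\times X,\qquad u(0,\cdot)=u_0 .
\end{equation}
Following work on manifolds~\cite{GIM,GIMP}, Bianchi, Hua, Setti and Wojciechowski~\cite{BHSW} proved that its bounded solutions are unique exactly when $(X,w,\kappa,\mu)$ is stochastically complete at infinity in the sense of Keller and Lenz~\cite{KL12}. This holds for every $\kappa$ as soon as $G$ is stochastically complete. If moreover $\mu(X)<\infty$ or $\phi(s)=O(s)$ as $s\downarrow0$, they showed that bounded positive solutions of finite initial mass satisfy the mass balance
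\begin{equation}\tag{MB}\label{eq:MB}
 \sum_{x}u(t,x)\mu(x)+\int_0^t\sum_x\kappa(x)\phi(u(s,x))\dd s=\sum_xu_0(x)\mu(x).
\end{equation}
They also showed that unbounded integrable solutions can create mass on a stochastically complete graph~\cite[Example~7.7(b)]{BHSW}. These results lead to two geometric questions. Which graphs are stochastically complete, and on which graphs can the boundedness of solutions be dispensed with?

In terms of volume growth the first question has an optimal answer~\cite{Folz,HKS}. In terms of Ollivier curvature and the combinatorial distance, M\"unch and Wojciechowski~\cite{MW} found that the critical decay is logarithmic. We consider Bakry--\'Emery curvature, which has a dimension parameter and therefore allows a direct comparison with~\eqref{eq:VH}; see~\cite{LY} for its use on graphs.

\begin{definition}[Curvature and completeness]
Let $K\colon X\to\R$ and $n\in(0,\infty]$. The graph satisfies $\CD(K,n)$ if
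\[
 \Gamma_2f:=\Gamma(f,\Delta f)-\tfrac12\Delta\Gamma f\ \ge\ \tfrac1n(\Delta f)^2+K\,\Gamma f
 \qquad\text{for all }f\colon X\to\R .
\]
It is \emph{complete} if there are finitely supported $\chi_j\colon X\to[0,1]$ with $\chi_j\to1$ pointwise and $\|\Gamma\chi_j\|_\infty\to0$. A \emph{gauge} is a function $\rho\colon X\to[0,\infty)$ with finite sublevel sets such that $\Gamma\rho\le1$ and $|\nabla_{xy}\rho|\le1$ whenever $w(x,y)>0$.
\end{definition}

A graph is complete if and only if it has a gauge, see Lemma~\ref{lem:gauge}. The standard example of a gauge is a constant multiple of the distance to a vertex in an intrinsic metric with finite balls and finite jump size.

Hua and Lin~\cite{HL} proved that a complete graph satisfying $\CD(K,\infty)$ with $K$ \emph{constant} is stochastically complete, provided that the measure is \emph{non-degenerate}, that is, $\inf_X\mu>0$. The same proviso appears in the later gradient and diameter estimates for unbounded Laplacians~\cite{GL,LMP}. Keller and M\"unch~\cite{KM} replaced completeness and non-degeneracy by an ellipticity condition on the weights, again for constant $K$. For birth--death chains, Hua and M\"unch~\cite{HM} reached a quadratic rate of decay by one-dimensional arguments. To our knowledge, no criterion with Bakry--\'Emery curvature unbounded below was known for general graphs, nor was it known whether non-degeneracy is needed when $K$ is constant.

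Our first result settles both points. Let $\mathcal K$ be the class of continuous increasing functions $k\colon[0,\infty)\to[1,\infty)$ for which there is a constant $D$ with
\begin{equation}\label{eq:doubling}
 k(2r+1)\le D\,k(r)\qquad\text{for all }r\ge0 .
\end{equation}
Here and below, ``increasing'' and ``positive'' are meant in the weak sense.

\begin{mainthm}[see Theorems~\ref{thm:infinite} and~\ref{thm:finite} and Example~\ref{ex:sharp}]\label{thm:A}
Let $G$ have a gauge $\rho$ and satisfy $\CD(-k(\rho),n)$ with $k\in\mathcal K$. Then $G$ is stochastically complete if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n<\infty$ and $\displaystyle\int_1^\infty\frac{\mathrm dr}{\sqrt{k(r)}}=\infty$, or
\item $n=\infty$ and $\displaystyle\int_1^\infty\frac{\mathrm dr}{r\,k(r)}=\infty$.
\end{enumerate}
Conversely, for every $n\in(0,\infty]$ and every $k\in\mathcal K$ for which the relevant integral converges, there is a stochastically incomplete graph with a gauge $\rho$ that satisfies $\CD(-k(\rho),n)$.
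\end{mainthm}

Thus the curvature may decay like $-\rho^2\log^2\rho$ in finite dimension and like $-\log\rho$ in infinite dimension. Taking $k$ constant, every complete graph satisfying $\CD(K,\infty)$ for some $K\in\R$ is stochastically complete. In the same generality we prove the Bakry--Ledoux gradient estimate and a Bonnet--Myers theorem, see Theorem~\ref{thm:gradient} and Corollary~\ref{cor:BM}. By~\cite{BHSW}, Theorem~\ref{thm:A} also gives the optimal curvature conditions for the uniqueness of bounded solutions of the \ref{eq:GPME}, for every $\phi\in\mathcal I$.

On manifolds, part~(a) is a consequence of the Laplacian comparison theorem. On a graph there is no canonical intrinsic distance, and a gauge need not satisfy any useful bound on its Laplacian. We show that a bounded perturbation of it does.

\begin{mainthm}[see Theorem~\ref{thm:smoothing} and Corollary~\ref{cor:distance}]\label{thm:B}
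Let $G$ have a gauge $\rho$ and satisfy $\CD(-k(\rho),n)$ with $k\in\mathcal K$ and $n<\infty$. Then there are $\widetilde\rho\colon X\to\R$ and $C=C(n,D)$ such that
\[
 \rho\le\widetilde\rho\le\rho+C,\qquad \Gamma\widetilde\rho\le C,\qquad|\Delta\widetilde\rho\,|\le C\sqrt{k(\rho)} .
\]
\end{mainthm}

Since this bound is two-sided, it also answers the second question. Say that $u$ has \emph{integrable flux} if $\int_0^T\sum_x|\phi(u(t,x))|\mu(x)\dd t<\infty$. The solution in~\cite[Example~7.7(b)]{BHSW} has this property.

\begin{mainthm}[see Theorems~\ref{thm:mass} and~\ref{thm:char}]\label{thm:C}
Under the hypotheses of Theorem~\textup{\ref{thm:A}(a)}, for all $\phi\in\mathcal I$ and all $\kappa\ge0$, the \ref{eq:GPME} obeys the comparison principle among functions with integrable flux, and every positive solution with integrable flux satisfies~\eqref{eq:MB}. If $G$ satisfies $\CD(K,n)$ with $K\in\R$ and $n<\infty$, then these two properties together are equivalent to the completeness of $G$.
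\end{mainthm}

We briefly describe the main difficulty. If $g$ solves a resolvent equation, the curvature condition makes a truncation of $\Gamma g$ subharmonic, and one wants to conclude that this truncation vanishes. However, $\Gamma g$ is only known to lie in $\ell^1(X,\mu)$, whereas completeness gives Liouville theorems in $\ell^p$ only for $p>1$, see~\cite{HK}. On a manifold one uses the chain rule to pass to $\sqrt{\Gamma g}\in L^2$. On a graph with non-degenerate measure one uses $\ell^1\subseteq\ell^2$. Our replacement is Theorem~\ref{thm:liouville}, a Liouville theorem for subharmonic functions dominated by $\Gamma g$. Its proof gains integrability from the boundedness of $g$, in the spirit of the interpolation inequalities used for diffusions in~\cite{AMS}. It uses a bounded test function, so that the edges at the rim of the cut-off cost only the $\ell^1$-norm.

We apply this theorem to three resolvent equations: a linear one for constant curvature, a nonlinear one for Theorem~\ref{thm:A}(b), and a time-changed one for Theorem~\ref{thm:B}. Producing cut-off functions by smoothing with the heat flow is a known technique on metric measure spaces~\cite{AMS,MN}, and the use of the dimension term to bound the displacement caused by smoothing comes from~\cite{LMP}. Unlike~\cite{BHSW}, we assume local finiteness throughout. We do not know whether the regularity assumption~\eqref{eq:doubling} can be omitted altogether.

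The paper is organized as follows. Section~\ref{sec:setting} collects notation and standard facts. Section~\ref{sec:liouville} contains the Liouville theorem, and Section~\ref{sec:gradient} derives the gradient estimate. The two parts of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:infinite} and~\ref{sec:finite}, the latter together with Theorem~\ref{thm:B}. Section~\ref{sec:mass} treats the filtration equation and ends with the examples showing sharpness.

\section{Notation and background}\label{sec:setting}

In this section, we record some elementary identities, the properties of resolvents that we need, and equivalent forms of completeness.

The set $X$ is countable, $\mu\colon X\to(0,\infty)$, and $w\colon X\times X\to[0,\infty)$ is symmetric and vanishes on the diagonal. We write $x\sim y$ if $w(x,y)>0$. Every vertex has finitely many neighbors and the graph is connected. Put
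\[
 q(x,y)=\frac{w(x,y)}{\mu(x)},\qquad \Deg(x)=\sum_yq(x,y),\qquad \E(f,g)=\sum_x\Gamma(f,g)(x)\mu(x),
\]
and $\E(f)=\E(f,f)$. Thus $\E(f,g)$ is the sum of $w\,\nabla f\,\nabla g$ over all edges, each counted once. We write $C_c(X)$ for the finitely supported functions, $C_0(X)$ for their uniform closure, and $\|\cdot\|_p$ for the norm of $\ell^p(X,\mu)$.

Green's formula reads $\sum_X\varphi\,\Delta f\,\mu=\E(\varphi,f)=\sum_Xf\,\Delta\varphi\,\mu$ for $\varphi\in C_c(X)$ and arbitrary $f$. Direct computation, the Cauchy--Schwarz inequality and Taylor's formula give
\begin{gather}
 \Gamma f=f\Delta f-\tfrac12\Delta(f^2),\qquad (\Delta f)^2\le2\Deg\cdot\Gamma f,\label{eq:basic}\\
 |\Delta(\Psi\circ f)-\Psi'(f)\Delta f|\le\|\Psi''\|_\infty\,\Gamma f ,\label{eq:taylor}
\end{gather}
for $\Psi$ of class $C^2$ on an interval containing the range of $f$. Similarly, if $|\nabla_{xy}f|\le a$ for all $x\sim y$, then
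\begin{equation}\label{eq:exp}
 \Delta e^{-f}\ge-e^{-f}\bigl(|\Delta f|+e^a\,\Gamma f\bigr).
\end{equation}
We use $\CD(K,n)$ in the form
\begin{equation}\label{eq:bochner}
 \Delta\Gamma f\le2\Gamma(f,\Delta f)-2K\,\Gamma f-\tfrac2n(\Delta f)^2 .
\end{equation}

Let $\mathcal D$ be the closure of $C_c(X)$ in the norm $(\E(\cdot)+\|\cdot\|_2^2)^{1/2}$, and let $L$ be the self-adjoint operator associated with $\E$ on $\mathcal D$. It is a restriction of $\Delta$ whose domain contains $C_c(X)$. Put
\[
 P_t=e^{-tL}\qquad\text{and}\qquad J_\tau=(1+\tau L)^{-1}\qquad\text{for }t,\tau>0 .
\]
The following facts can be found in~\cite{KL12} and~\cite[Chapters~1, 2 and~7]{KLW}.

\begin{proposition}[Known properties of the minimal semigroup]\label{prop:known}\
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $P_t$ and $J_\tau$ have positive symmetric kernels with respect to $\mu$, and $P_t1\le1$, $J_\tau1\le1$. The semigroup is strongly continuous on $\ell^1(X,\mu)$ and on $\ell^2(X,\mu)$.
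\item If $h,\varphi\ge0$ and $h+\tau\Delta h\ge\varphi$, then $h\ge J_\tau\varphi$. Likewise, if $F,\varphi\ge0$ are continuous in $t\ge0$, $F$ is $C^1$ in $t>0$ and $(\partial_t+\Delta)F\ge\varphi$, then $F(t)\ge P_tF(0)+\int_0^tP_s\varphi(t-s)\dd s$.
\item The graph is stochastically complete if and only if every $h$ with $0\le h\le1$ and $(\Delta+1)h\le0$ vanishes.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:gauge}
The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is complete.
\item There is a constant $C$ such that, for every finite $F\subseteq X$, some $\chi\in C_c(X)$ satisfies $\one_F\le\chi\le1$ and $\Gamma\chi\le C$.
\item $G$ has a gauge.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) $\Rightarrow$ (ii) take $\chi=\min\{2\chi_j,1\}$ with $j$ large. For (iii) $\Rightarrow$ (i) take $\chi_j=(1-\rho/j)_+$.

Assume (ii). Choose nonzero functions $\chi_1,\chi_2,\dots$ as in (ii) such that $\chi_{j+1}=1$ at all vertices within two steps of the support of $\chi_j$. On the set formed by any vertex and its neighbors, at most one $\chi_j$ is nonconstant. Hence $(1+C)^{-1/2}\sum_j(1-\chi_j)$ is a gauge.
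\end{proof}

\section{A Liouville theorem for gradients}\label{sec:liouville}

In this section, we prove the tool on which all later arguments rest. It involves no curvature assumption. Call $g\colon X\to\R$ \emph{tame} if $g$ is bounded, $\E(g)<\infty$, and $g\Delta g\le0$ outside a finite set.

\begin{theorem}[Liouville theorem for gradients]\label{thm:liouville}
Let $G$ be complete and let $g$ be tame. If $0\le u\le\Gamma g$ and $\Delta u\le0$, then $u$ is constant.
\end{theorem}

\begin{proof}
Note that $\|u\|_1\le\E(g)<\infty$. Put
\[
 v=(1+u)^{1/3},\qquad z=v-1,\qquad \theta=\frac zv=1-\frac1v\in[0,1).
\]
Since $u=z(v^2+v+1)$, we have $z^2\le u$ and $zv^2\le u$.

Orient each edge $e=(x,y)$ so that $u(x)\le u(y)$, and write $\nabla=\nabla_{xy}$. Then
\[
 \nabla u=\bigl(v(x)^2+v(x)v(y)+v(y)^2\bigr)\nabla v\qquad\text{and}\qquad\nabla z=\nabla v=v(x)v(y)\nabla\theta ,
\]
and all these differences are positive. In particular $\nabla u\le3v(y)^4\nabla\theta$. As $\theta(x)\le\theta(y)$ and $\theta^2v^4=z^2v^2\le zu$, we obtain
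\begin{equation}\label{eq:edge}
 3(\nabla z)^2\le\nabla\theta\,\nabla u
 \qquad\text{and}\qquad
 \theta(x)^2\,\nabla u\le3z(y)u(y)\,\nabla\theta .
\end{equation}

Let $\chi\in C_c(X)$ satisfy $0\le\chi\le1$ and $\Gamma\chi\le\eps^2\le1$. Put $\chi_e=\min\{\chi(x),\chi(y)\}$ and $\delta_e=|\nabla\chi|\le1$. For every $F\ge0$,
\begin{equation}\label{eq:cutsum}
 \sum_{e=(x,y)}w(e)\,\delta_e^2\,F(y)\le2\eps^2\sum_XF\mu .
\end{equation}
We estimate the two finite sums
\[
 E=\sum_ew(e)\,\chi_e^4\,\nabla\theta\,\nabla u\qquad\text{and}\qquad I=\sum_X\chi^2zu\,\mu
\]
in terms of each other.

\textbf{Step 1: Subharmonicity bounds $E$ by $I$.}
By Green's formula, $\E(\chi^4\theta,u)\le0$. Distinguishing the cases $\chi(y)\ge\chi(x)$ and $\chi(y)<\chi(x)$, we find
\[
 \nabla(\chi^4\theta)\ge\chi_e^4\,\nabla\theta-|\nabla(\chi^4)|\,\theta(x).
\]
Moreover, $|\nabla(\chi^4)|\le4\delta_e(\chi_e+\delta_e)^3\le16\delta_e\chi_e^3+16\delta_e^2$. Since $\theta(x)\nabla u\le u(y)$, it follows that
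\[
 E\le16\sum_ew(e)\,\delta_e\chi_e^3\,\theta(x)\nabla u+16\sum_ew(e)\,\delta_e^2\,u(y).
\]
By~\eqref{eq:edge}, the Cauchy--Schwarz inequality and~\eqref{eq:cutsum}, the first sum is at most
\[
 E^{1/2}\Bigl(3\sum_ew(e)\,\delta_e^2\,\chi(y)^2z(y)u(y)\Bigr)^{1/2}\le\eps\sqrt{6EI}.
\]
The second sum is at most $2\eps^2\|u\|_1$. Young's inequality now gives
\begin{equation}\label{eq:EbyI}
 E\le1536\,\eps^2\bigl(I+\|u\|_1\bigr).
\end{equation}

\textbf{Step 2: The inequality $u\le\Gamma g$ bounds $I$ by $\sqrt E$.}
We have $|\nabla(\chi^2z)|\le\chi_e^2\nabla z+2\delta_ez(y)$. Hence~\eqref{eq:edge}, \eqref{eq:cutsum} and $z^2\le u$ yield
\[
 \E(\chi^2z)\le E+16\|u\|_1 .
\]
The constant $C_0=\sum_Xz\,(g\Delta g)_+\mu$ is finite because $g$ is tame. Using~\eqref{eq:basic}, Green's formula and $|\nabla(g^2)|\le2\|g\|_\infty|\nabla g|$, we get
\begin{equation}\label{eq:IbyE}
 I\le\sum_X\chi^2z\,\Gamma g\,\mu\le C_0-\tfrac12\E(\chi^2z,g^2)
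 \le C_0+\|g\|_\infty\,\E(g)^{1/2}\bigl(E+16\|u\|_1\bigr)^{1/2}.
\end{equation}

\textbf{Step 3: Conclusion.}
By~\eqref{eq:EbyI} and~\eqref{eq:IbyE}, we have $E\le C\eps^2(1+\sqrt E)$ with $C$ independent of $\chi$ and $\eps$. Thus $E\to0$ along a sequence $\chi_j$ as in the definition of completeness. All terms of $E$ are positive and $\chi_j\to1$ pointwise, so $\nabla\theta\,\nabla u=0$ on every edge. By~\eqref{eq:edge} and connectedness, $z$ is constant, and so is $u$.
\end{proof}

We will use the theorem through the following maximum principle.

\begin{corollary}\label{cor:max}
Let $G$ be complete, let $g$ be tame and let $h\ge0$. If $\Delta(\Gamma g-h)<0$ on the set $\{\Gamma g>h\}$, then $\Gamma g\le h$ on $X$.
\end{corollary}

\begin{proof}
Put $u=(\Gamma g-h)_+\le\Gamma g$. Where $u>0$ we have $\Delta u\le\Delta(\Gamma g-h)<0$, and where $u=0$ we have $\Delta u\le0$. By Theorem~\ref{thm:liouville}, $u$ is constant. Then $\Delta u=0$, so the set $\{u>0\}$ is empty.
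\end{proof}

\section{Gradient estimates from completeness}\label{sec:gradient}

In this section, we treat constant curvature bounds. For diffusions, the next inequality is due to Bakry and Ledoux~\cite{BL}. For complete graphs with non-degenerate measure, see~\cite{HL,GL}.

\begin{theorem}[Gradient estimate]\label{thm:gradient}
Let $G$ be complete and satisfy $\CD(K,n)$ with $K\in\R$ and $n\in(0,\infty]$. Then, for all $f\in C_c(X)$ and $t>0$,
\begin{equation}\label{eq:BL}
 \Gamma P_tf+\frac2n\Bigl(\int_0^te^{-2Ks}\dd s\Bigr)(\Delta P_tf)^2\le e^{-2Kt}P_t\Gamma f .
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau>0$ satisfy $1+2K\tau>0$, and put $J=J_\tau$ and $S=(1+2K\tau+\tau L)^{-1}$. Let $\eta\in C_c(X)$ and $g=J\eta$. Then $g$ is bounded, lies in $\mathcal D$ and satisfies $\tau\Delta g=\eta-g$, so $g$ is tame. Since
\[
 2\tau\Gamma(g,\Delta g)=2\Gamma(g,\eta)-2\Gamma g\le\Gamma\eta-\Gamma g,
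\]
inequality~\eqref{eq:bochner} gives
\begin{equation}\label{eq:res-ineq}
 (1+2K\tau+\tau\Delta)(\Gamma g-S\Gamma\eta)\le-\frac{2\tau}n(\Delta g)^2 .
\end{equation}
Corollary~\ref{cor:max} shows that $S\Gamma\eta-\Gamma g\ge0$. This is the only place where completeness is used. By~\eqref{eq:res-ineq} and Proposition~\ref{prop:known}(ii), we then have
\begin{equation}\label{eq:one-step}
 \Gamma J\eta+\frac{2\tau}nS\bigl((\Delta J\eta)^2\bigr)\le S\Gamma\eta .
\end{equation}

Each term of~\eqref{eq:one-step} depends continuously on $\eta$ as a map from $\mathcal D$ to $\ell^1(X,\mu)$. Indeed, $J$ is bounded on $\mathcal D$, $\Delta J$ is bounded on $\ell^2$, $S$ is bounded on $\ell^1$, and $\|\Gamma a-\Gamma b\|_1\le\E(a-b)^{1/2}\E(a+b)^{1/2}$. So~\eqref{eq:one-step} holds for all $\eta\in\mathcal D$ and can be iterated:
\[
 \Gamma J^Nf+\frac{2\tau}n\sum_{i=1}^NS^i\bigl((J^{N+1-i}\Delta f)^2\bigr)\le S^N\Gamma f .
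\]
Take $\tau=t/N$ and let $N\to\infty$. The implicit Euler approximations of a strongly continuous semigroup converge strongly, uniformly on bounded time intervals. Applying this on $\ell^2$ and on $\ell^1$, we obtain
\[
 \Gamma P_tf+\frac2n\int_0^te^{-2Ks}P_s\bigl((P_{t-s}\Delta f)^2\bigr)\dd s\le e^{-2Kt}P_t\Gamma f .
\]
Finally, $P_s((P_{t-s}\Delta f)^2)\ge(P_t\Delta f)^2=(\Delta P_tf)^2$ by the Cauchy--Schwarz inequality.
\end{proof}

The argument of Liu, M\"unch and Peyerimhoff~\cite{LMP} now gives the Bonnet--Myers theorem with no condition on the measure.

\begin{corollary}\label{cor:BM}
A complete graph satisfying $\CD(K,n)$ with constant $K>0$ and $n<\infty$ is finite.
\end{corollary}

\begin{proof}
Let $f\in C_c(X)$ with $\Gamma f\le1$. By~\eqref{eq:BL}, $|\Delta P_tf|^2\le Kn/(e^{2Kt}-1)$. Integrating in $t$ gives $|P_tf-f|\le\frac\pi2\sqrt{n/K}$. Since also $\Gamma P_tf\to0$ as $t\to\infty$, the oscillation of $f$ is at most $\pi\sqrt{n/K}$. Taking $f=(R-\rho)_+$ for a gauge $\rho$ and letting $R\to\infty$ shows that $\rho$ is bounded.
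\end{proof}

\section{Stochastic completeness in infinite dimension}\label{sec:infinite}

In this section, we prove Theorem~\ref{thm:A}(b). We regularize the gauge by solving a semilinear equation whose absorption is strong enough to offset the negative curvature. The absorption rate is made to grow with the solution as well as with $\rho$, because the solution may be much larger than the gauge.

\begin{theorem}[The test for $n=\infty$]\label{thm:infinite}
Let $G$ have a gauge $\rho$ and satisfy $\CD(-k(\rho),\infty)$, where $k\in\mathcal K$ and $\int_1^\infty\mathrm dr/(rk(r))=\infty$. Then $G$ is stochastically complete.
\end{theorem}

\begin{proof}
Extend $k$ by $k(0)$ to the negative half-line and put $H(t)=\int_0^tk(s)\dd s$. By~\eqref{eq:doubling},
\begin{equation}\label{eq:quotient}
 \frac{k(b)}{2D}\le\frac{H(b)-H(a)}{b-a}\le k(b)\qquad\text{for }0\le a<b .
\end{equation}
Fix $j\in\N$ and set $\eta=\min\{\rho,j\}$, $M=4D^2$ and
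\[
 F(x,s)=M\bigl[H(s+\rho(x))-H(\eta(x)+\rho(x))\bigr].
\]
This function is strictly increasing in $s$ and has the sign of $s-\eta(x)$. If $\eta(x)<s\le j$, then $\rho(x)=\eta(x)<s$. Consequently,
\begin{equation}\label{eq:Fbound}
 F(x,s)\le MH(2s)\qquad\text{for }x\in X\text{ and }0\le s\le j .
\end{equation}

\textbf{Step 1: Approximating solutions.}
Let $\Omega_i\uparrow X$ be finite sets containing $\{\rho<j\}$. The problem
\[
 \Delta f_i+F(\cdot,f_i)=0\quad\text{on }\Omega_i,\qquad f_i=j\quad\text{on }X\setminus\Omega_i
\]
is solved by minimizing the coercive function $\frac12\E(f)+\sum_{x\in\Omega_i}\mu(x)\int_0^{f(x)}F(x,s)\dd s$ of finitely many variables. Evaluating the equation at a maximum or minimum point shows that $0\le f_i\le j$. Since $F(\cdot,f_i)\le0$ on $\{\rho\ge j\}$, Green's formula and~\eqref{eq:Fbound} give
\[
 \E(f_i)=\sum_{\Omega_i}(j-f_i)F(\cdot,f_i)\,\mu\le jMH(2j)\,\mu(\{\rho<j\}).
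\]
Pass to a subsequence converging pointwise to a function $f$. Then $0\le f\le j$, $\E(f)<\infty$ and $\Delta f=-F(\cdot,f)$ on $X$. The function $g=j-f$ satisfies $g\Delta g=gF(\cdot,f)\le0$ on $\{\rho\ge j\}$, so it is tame.

\textbf{Step 2: A gradient bound independent of $j$.}
Fix $x\in X$ and put $k_*=k(f(x)+\rho(x))\ge k(\rho(x))$. For $y\sim x$, write $F(y,f(y))-F(x,f(x))=M(T_1+T_2)$, where
\begin{align*}
 T_1&=H(f(y)+\rho(y))-H(f(x)+\rho(y)),\\
 T_2&=H(f(x)+\rho(y))-H(f(x)+\rho(x))-\nabla_{xy}\bigl(H(\eta+\rho)\bigr).
\end{align*}
As $|\nabla_{xy}\rho|\le1$, inequalities~\eqref{eq:doubling} and~\eqref{eq:quotient} imply
\begin{gather*}
 T_1\,\nabla_{xy}f\ge\frac{k(f(x)+\rho(y))}{2D}(\nabla_{xy}f)^2\ge\frac{k_*}{2D^2}(\nabla_{xy}f)^2,\\
 |T_2|\le\bigl(Dk_*+2k(2\rho(x)+2)\bigr)|\nabla_{xy}\rho|\le3D^2k_*|\nabla_{xy}\rho| .
\end{gather*}
Summing over $y$ and using $\Gamma\rho\le1$, we get $\Gamma(f,\Delta f)\le-k_*(2\Gamma f-12D^4\sqrt{\Gamma f})$ at $x$. By~\eqref{eq:bochner},
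\[
 \Delta\Gamma f(x)\le-2k_*\bigl(\Gamma f(x)-12D^4\sqrt{\Gamma f(x)}\bigr).
\]
Since $\Gamma f=\Gamma g$, Corollary~\ref{cor:max} yields $\sqrt{\Gamma f}\le12D^4$ on $X$.

Now let $o\in X$. If $f(o)\ge\rho(o)$, then $-\Delta f(o)=F(o,f(o))\ge M(f(o)-\rho(o))$, because $k\ge1$. Hence~\eqref{eq:basic} gives, in all cases,
\begin{equation}\label{eq:at-o}
 f(o)\le c_o:=\rho(o)+3D^2\sqrt{2\Deg(o)} .
\end{equation}

\textbf{Step 3: Comparison.}
Define
\[
 \Psi(t)=\int_0^t\frac{\mathrm ds}{1+MH(2s)}\qquad\text{for }t\ge0 .
\]
This function is increasing and concave. It is unbounded by our hypothesis, since $H(s)\le sk(s)$. Concavity and~\eqref{eq:Fbound} give $\Delta\Psi(f_i)\ge\Psi'(f_i)\Delta f_i\ge-1$ on $\Omega_i$. Therefore,
\[
 W_i=\frac{1+\Psi(f_i)}{1+\Psi(j)}
\]
satisfies $(\Delta+1)W_i\ge0$ on $\Omega_i$ and equals $1$ outside $\Omega_i$.

Let $0\le h\le1$ and $(\Delta+1)h\le0$. Then $h-W_i$ cannot attain a strictly positive maximum, so $h\le W_i$. Letting $i\to\infty$ and using~\eqref{eq:at-o}, we obtain
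\[
 h(o)\le\frac{1+\Psi(c_o)}{1+\Psi(j)} .
\]
As $j$ and $o$ are arbitrary, $h=0$. The claim follows from Proposition~\ref{prop:known}(iii).
\end{proof}

\section{Laplacian cut-offs in finite dimension}\label{sec:finite}

In this section, we prove Theorems~\ref{thm:B} and~\ref{thm:A}(a). Both follow from a smoothing theorem for arbitrary functions with bounded gradient, in which the curvature bound need not be radial.

\begin{theorem}[Smoothing]\label{thm:smoothing}
Let $G$ be complete and satisfy $\CD(-\lambda,n)$, where $n<\infty$ and $\lambda\colon X\to[1,\infty)$. Suppose that, for some $A\ge1$,
\[
 \Gamma(\log\lambda)\le A^2\qquad\text{and}\qquad|\nabla_{xy}\log\lambda|\le A\quad\text{for all }x\sim y .
\]
Then there is $C=C(n,A)$ such that, for every $\eta\colon X\to\R$ with $\Gamma\eta\le1$, some $f\colon X\to\R$ satisfies
\[
 |f-\eta|\le C\lambda^{-1/2},\qquad\Gamma f\le32,\qquad|\Delta f|\le C\lambda^{1/2}.
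\]
\end{theorem}

\begin{proof}
The hypotheses give $\Gamma\lambda\le B^2\lambda^2$ with $B=Ae^A$. In this proof, $J_\tau$ denotes the resolvent of the graph $(X,w,\lambda\mu)$, whose Laplacian is $\lambda^{-1}\Delta$ and whose energy is $\E$. The symbols $\Delta$ and $\Gamma$ still refer to $G$. Put
\[
 \tau_0=\min\Bigl\{\frac14,\frac1{16nB^2}\Bigr\}
 \qquad\text{and}\qquad
 \omega_\tau=\sup_{0<\sigma\le\tau}\sqrt{J_\sigma(1/\lambda)}\le1 .
\]

\textbf{Step 1: Comparing two consecutive scales.}
Suppose first that $\eta\in C_c(X)$. For $0<\tau\le\tau_0$, set
\[
 f_\tau=J_\tau\eta,\qquad e_\tau=f_\tau-\eta,\qquad N_\tau=1+B\|e_\tau\|_\infty .
\]
Then $\tau\Delta f_\tau=-\lambda e_\tau$ and $f_\tau$ is tame. From $\nabla_{xy}(\lambda e_\tau)=\lambda(x)\nabla_{xy}e_\tau+e_\tau(y)\nabla_{xy}\lambda$ we get
\[
 2\Gamma(f_\tau,\Delta f_\tau)\le-\frac{2\lambda}\tau\bigl(\Gamma f_\tau-N_\tau\sqrt{\Gamma f_\tau}\bigr)\le-\frac\lambda\tau\bigl(\Gamma f_\tau-N_\tau^2\bigr).
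\]
Since $\tau\le1/4$, inequality~\eqref{eq:bochner} yields
\[
 \Delta\Gamma f_\tau\le-\frac\lambda{2\tau}\bigl(\Gamma f_\tau-2N_\tau^2\bigr)-\frac{2\lambda^2e_\tau^2}{n\tau^2}.
\]
By Corollary~\ref{cor:max}, the function $h=2N_\tau^2-\Gamma f_\tau$ is positive. The last inequality says that $h+2\tau\lambda^{-1}\Delta h\ge4\lambda e_\tau^2/(n\tau)$. Proposition~\ref{prop:known}(ii) therefore gives
\begin{equation}\label{eq:two-bounds}
 \Gamma f_\tau\le2N_\tau^2\qquad\text{and}\qquad J_{2\tau}(\lambda e_\tau^2)\le\tfrac12n\tau N_\tau^2 .
\end{equation}
The resolvent identity reads $f_{2\tau}-f_\tau=J_{2\tau}e_\tau$. By the Cauchy--Schwarz inequality and~\eqref{eq:two-bounds},
\begin{equation}\label{eq:scales}
 |f_{2\tau}-f_\tau|^2\le\tfrac12n\tau N_\tau^2\,J_{2\tau}(1/\lambda).
\end{equation}

\textbf{Step 2: Summing over the scales.}
Let $N=\sup_{0<\tau\le\tau_0}N_\tau$, which is finite since $\|e_\tau\|_\infty\le2\|\eta\|_\infty$. We have $f_\sigma\to\eta$ pointwise as $\sigma\downarrow0$. Applying~\eqref{eq:scales} at the scales $2^{-i}\tau$ for $i\ge1$ and summing, we get
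\[
 |e_\tau|\le2N\sqrt{n\tau}\,\omega_\tau\qquad\text{for }0<\tau\le\tau_0 .
\]
In particular, $N\le1+2BN\sqrt{n\tau_0}\le1+N/2$, so that $N\le2$. Thus $\Gamma f_\tau\le8$ and $|e_\tau|\le4\sqrt{n\tau}\,\omega_\tau$.

Now let $\eta$ be any function with $\Gamma\eta\le1$. By completeness, choose $\chi_j\to1$ in $C_c(X)$, in the pointwise sense, with $0\le\chi_j\le1$ and $\Gamma\chi_j\le j^{-2}$. The functions
\[
 \eta_j=\chi_j\max\{-j,\min\{\eta,j\}\}
\]
are finitely supported, converge pointwise to $\eta$ and satisfy $\Gamma\eta_j\le4$. Apply the preceding estimates to $\eta_j/2$ and extract a pointwise convergent subsequence. For each $0<\tau\le\tau_0$ we obtain a function $f$ with $\tau\Delta f=-\lambda(f-\eta)$ and
\begin{equation}\label{eq:first-pass}
 |f-\eta|\le8\sqrt{n\tau}\,\omega_\tau,\qquad\Gamma f\le32,\qquad|\Delta f|\le8\sqrt{n/\tau}\,\lambda\,\omega_\tau .
\end{equation}

\textbf{Step 3: Improving the bound on $\omega_\tau$.}
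Use~\eqref{eq:first-pass} with $\eta=A^{-1}\log\lambda$, $\tau=\tau_0$ and the trivial bound $\omega_{\tau_0}\le1$. This gives a function $b$ with
\[
 |b-\log\lambda|\le C,\qquad\Gamma b\le C,\qquad|\Delta b|\le C\lambda ,
\]
and hence also $|\nabla_{xy}b|\le A+2C$ for $x\sim y$. By~\eqref{eq:exp}, $\Delta e^{-b}\ge-C_1\lambda e^{-b}$ for some $C_1=C_1(n,A)$.

Let $\tau_1=\min\{\tau_0,1/(2C_1)\}$. For $\sigma\le\tau_1$ we have $(1+\sigma\lambda^{-1}\Delta)e^{-b}\ge e^{-b}/2$, so $J_\sigma e^{-b}\le2e^{-b}$ by Proposition~\ref{prop:known}(ii). Since $e^{-b}$ is comparable to $1/\lambda$, it follows that $\omega_{\tau_1}\le C\lambda^{-1/2}$. The theorem is now~\eqref{eq:first-pass} with $\tau=\tau_1$.
\end{proof}

For $k\in\mathcal K$, let $\widetilde k(r)=\int_r^{r+1}k(s)\dd s$. This function is of class $C^1$ and satisfies
\begin{equation}\label{eq:ktilde}
 k\le\widetilde k\le Dk\qquad\text{and}\qquad0\le\widetilde k'\le D\widetilde k .
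\end{equation}
Only these bounds are used in the rest of the section. Thus, in finite dimension, \eqref{eq:doubling} may be weakened to $k(r+1)\le Dk(r)$.

\begin{corollary}\label{cor:distance}
Let $G$ have a gauge $\rho$ and satisfy $\CD(-k(\rho),n)$ with $k\in\mathcal K$ and $n<\infty$. Then there is a function $\widetilde\rho$ with $\rho\le\widetilde\rho\le\rho+C$, $\Gamma\widetilde\rho\le32$ and $|\Delta\widetilde\rho\,|\le C\sqrt{k(\rho)}$, where $C=C(n,D)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:smoothing} with $\lambda=\widetilde k(\rho)$, $A=D$ and $\eta=\rho$, and add a constant to $f$.
\end{proof}

A sequence of \emph{Laplacian cut-offs} is an increasing sequence of finitely supported functions $\chi_j\colon X\to[0,1]$ such that $\chi_j\to1$ pointwise and $\|\Delta\chi_j\|_\infty\to0$.

\begin{theorem}[The test for $n<\infty$]\label{thm:finite}
Let $G$ have a gauge $\rho$ and satisfy $\CD(-k(\rho),n)$, where $n<\infty$ and $k\in\mathcal K$ satisfies~\eqref{eq:VH}. Then the following hold.
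\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is stochastically complete.
\item $G$ is Feller, that is, $P_t$ maps $C_0(X)$ into itself.
\item $G$ has a sequence of Laplacian cut-offs with $\|\Gamma\chi_j\|_\infty\to0$.
\item Every positive $u\in\ell^1(X,\mu)$ with $\Delta u\le0$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Psi(t)=\int_0^t\widetilde k(s)^{-1/2}\dd s$ and $V=\Psi(\widetilde\rho\,)\ge0$. By~\eqref{eq:VH}, the sublevel sets of $V$ are finite. By~\eqref{eq:ktilde}, we have $0<\Psi'\le1$, $|\Psi''|\le D$ and $\Psi'(\widetilde\rho\,)\le k(\rho)^{-1/2}$. Hence Corollary~\ref{cor:distance} and~\eqref{eq:taylor} give
\[
 |\Delta V|\le C,\qquad\Gamma V\le C,\qquad|\nabla_{xy}V|\le C\quad\text{for }x\sim y .
\]

(i) Let $0\le h\le1$ and $(\Delta+1)h\le0$. For $\eps>0$, the function $h-\eps V$ attains its maximum at some vertex $x$, and there $h(x)\le-\Delta h(x)\le-\eps\Delta V(x)\le C\eps$. So $h\le\eps(C+V)$ on $X$, and letting $\eps\downarrow0$ gives $h=0$.

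(ii) By~\eqref{eq:exp}, $\Delta e^{-V}\ge-C'e^{-V}$. Proposition~\ref{prop:known}(ii) gives $P_te^{-V}\le e^{C't}e^{-V}$. Thus $P_t$ maps $C_c(X)$ into $C_0(X)$, and the claim follows by density.

(iii) Let $\zeta$ be smooth and decreasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. By~\eqref{eq:taylor}, the functions $\chi_j=\zeta(V/j)$ satisfy $|\Delta\chi_j|+\Gamma\chi_j\le C'/j$.

(iv) We have $|\sum_X\chi_j\Delta u\,\mu|\le\|\Delta\chi_j\|_\infty\|u\|_1\to0$, so $\Delta u=0$. The same argument applies to $(u-c)_+$ for every $c\ge0$. If there were neighbors with $c=u(x)<u(y)$, we would have $\Delta(u-c)_+(x)<0$, a contradiction.
\end{proof}

\section{Conservation of mass}\label{sec:mass}

In this section, we apply the preceding results to the filtration equation, characterize completeness by conservation of mass, and show that the hypotheses are sharp. All functions $u\colon[0,T]\times X\to\R$ considered here satisfy $u(\cdot,x)\in C([0,T])\cap C^1((0,T))$ for every $x$, and equations are understood pointwise.

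For bounded solutions it suffices to combine Theorems~\ref{thm:infinite} and~\ref{thm:finite} with~\cite[Theorem~A and Proposition~7.8]{BHSW}. These state that, if $G$ is stochastically complete, then the \ref{eq:GPME} has exactly one bounded solution for all $\kappa\ge0$, $\phi\in\mathcal I$ and $u_0\in\ell^\infty(X)$. For unbounded solutions we use the Laplacian cut-offs, as is done on manifolds in~\cite{BS}.

\begin{theorem}[Comparison and mass balance]\label{thm:mass}
Suppose that $G$ has a sequence of Laplacian cut-offs, as is the case under the hypotheses of Theorem~\ref{thm:finite}. Let $T>0$, $\phi\in\mathcal I$ and $\kappa\ge0$, and let $u$ and $v$ have integrable flux.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(\partial_t+\Delta_\kappa\Phi)u\le(\partial_t+\Delta_\kappa\Phi)v$ and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$. In particular, the \ref{eq:GPME} has at most one solution with integrable flux.
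\item If $u$ is a positive solution of the \ref{eq:GPME}, then it satisfies~\eqref{eq:MB} for $0\le t\le T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $d=(u-v)_+$ and $p=(\Phi u-\Phi v)_+$. As in~\cite[proof of Theorem~6.2]{BHSW}, we have $\partial_td+\Delta p\le0$ for every $x$ and almost every $t$. Indeed, where $u>v$ we have $\Delta p\le\Delta_\kappa(\Phi u-\Phi v)$. Where $u\le v$ we have $p=0$, hence $\Delta p\le0$, and $\partial_td=0$ for almost every such $t$. Multiplying by $\chi_j\mu$, summing and integrating gives
\[
 \sum_X\chi_j\,d(t,\cdot)\,\mu\le\|\Delta\chi_j\|_\infty\int_0^T\|p(s,\cdot)\|_1\dd s .
\]
Letting $j\to\infty$ shows that $d=0$.

(b) In the same way,
\[
 \sum_X\chi_ju(t,\cdot)\mu+\int_0^t\sum_X\chi_j\kappa\,\Phi u\dd s=\sum_X\chi_ju_0\mu-\int_0^t\sum_X\Phi u\,\Delta\chi_j\,\mu\dd s .
\]
The last term tends to zero, and the other three converge monotonically to the terms of~\eqref{eq:MB}.
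\end{proof}

Under a constant curvature bound, completeness is also necessary for these conclusions.

\begin{theorem}[Characterization of completeness]\label{thm:char}
Let $G$ satisfy $\CD(K,n)$ with $K\in\R$ and $n<\infty$. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is complete.
\item $G$ has a sequence of Laplacian cut-offs.
\item Conclusions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:mass} hold for all $T>0$, $\phi\in\mathcal I$ and $\kappa\ge0$.
\item These conclusions hold for $T=1$, $\phi=\id$ and $\kappa=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:finite} with constant $k$ gives (i) $\Rightarrow$ (ii), Theorem~\ref{thm:mass} gives (ii) $\Rightarrow$ (iii), and (iv) is a special case of (iii). Assume (iv). We verify condition~(ii) of Lemma~\ref{lem:gauge}.

\textbf{Step 1: A gradient bound.}
Let $0\le h\in\ell^1(X,\mu)$ satisfy $(\Delta+\beta)h\le0$ for some $\beta>0$. Comparison gives $e^{\beta t}h\le P_th$ for $t\le1$, and summing over $X$ shows that $h=0$. By~\eqref{eq:res-ineq}, this applies to $h=(\Gamma g-S\Gamma\eta)_+$ in the proof of Theorem~\ref{thm:gradient}, where it replaces Corollary~\ref{cor:max}. Hence~\eqref{eq:BL} holds. In particular $\Gamma P_sf\le e^{-2Ks}P_s\Gamma f$, and this extends to all $f\in\mathcal D$ by continuity.

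Let $\Omega$ be finite and $f_t=P_t\one_\Omega\in\mathcal D$. The function $1-f_t^2$ is positive and, by~\eqref{eq:basic}, satisfies $(\partial_t+\Delta)(1-f_t^2)=2\Gamma f_t$. By Proposition~\ref{prop:known}(ii),
\[
 1\ge2\int_0^1P_s\Gamma f_{1-s}\dd s\ge2\,\Gamma f_1\int_0^1e^{2Ks}\dd s .
\]
So $\Gamma P_1\one_\Omega\le C$ with $C$ independent of $\Omega$.

\textbf{Step 2: The function $P_1\one_\Omega$ lies in $C_0(X)$.}
Let $p_t$ be the kernel of $P_t$ with respect to $\mu$. If the claim fails, there are a vertex $o$ and distinct vertices $x_i$ with $\inf_ip_1(x_i,o)>0$. The functions $u_i(t,y)=p_t(x_i,y)$ are positive solutions of the heat equation with $\|u_i(t,\cdot)\|_1\le1$. By local finiteness, they and their time derivatives are uniformly bounded at each vertex. A subsequence therefore converges, uniformly on $[0,1]$ at each vertex, to a solution $u$. It satisfies $\|u(t,\cdot)\|_1\le1$, $u(0,\cdot)=0$ and $u(1,o)>0$, which contradicts comparison.

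\textbf{Step 3: Construction of cut-offs.}
Conservation of mass for the solutions $p_t(x,\cdot)$ gives $P_11=1$. Thus $P_1\one_\Omega\uparrow1$ as $\Omega\uparrow X$. Given a finite set $F$, choose $\Omega$ with $P_1\one_\Omega\ge2/3$ on $F$ and put
\[
 \chi=\min\{1,(3P_1\one_\Omega-1)_+\}.
\]
Then $\one_F\le\chi\le1$, the support of $\chi$ is finite by Step~2, and $\Gamma\chi\le9C$ by Step~1.
\end{proof}

It remains to show that the integral tests cannot be improved, and that finite dimension is needed in Theorem~\ref{thm:C}. Expanding the definition of $\Gamma_2$ and completing the square, as in~\cite{LY}, gives
\begin{align*}
 4\Gamma_2f(x)={}&\sum_{y,z}q(x,y)q(y,z)\bigl(f(x)-2f(y)+f(z)\bigr)^2\\
 &-\sum_yq(x,y)\bigl(\Deg(x)+\Deg(y)\bigr)(\nabla_{xy}f)^2+2(\Delta f(x))^2 .
\end{align*}
Keeping only the terms with $z=x$ in the first sum, we get
\begin{equation}\label{eq:gamma2}
 4\Gamma_2f(x)\ge\sum_yq(x,y)\bigl(4q(y,x)-\Deg(x)-\Deg(y)\bigr)(\nabla_{xy}f)^2+2(\Delta f(x))^2 .
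\end{equation}
Let $\Deg^*(x)$ be the maximum of $\Deg$ over $x$ and its neighbors. By~\eqref{eq:gamma2} and~\eqref{eq:basic}, every graph satisfies
\begin{equation}\label{eq:trivial-CD}
 \CD\bigl(-(1+2/n)\Deg^*,\,n\bigr)\qquad\text{for all }n>0 .
\end{equation}

\begin{example}[Sharpness of the hypotheses]\label{ex:sharp}
Let $X=\N_0$ and let $(Q_x)$ be an increasing sequence with $Q_0\ge1$ and $\sum_x1/Q_x<\infty$. Consider the two birth--death chains $G_\pm$ given by
\[
 G_+:\ \ w(x,x+1)=2^{x+1},\ \ \mu(x)=\frac{2^x}{Q_x},
 \qquad\qquad
 G_-:\ \ w(x,x+1)=2^{-x},\ \ \mu(x)=\frac{2^{-x}}{Q_x}.
\]
For $x\ge1$, the rates $(q(x,x+1),q(x,x-1))$ are $(2Q_x,Q_x)$ on $G_+$ and $(Q_x,2Q_x)$ on $G_-$. In both cases $\Deg(x)\le3Q_x$.

A birth--death chain is stochastically complete if and only if $\sum_x\mu(\{0,\dots,x\})/w(x,x+1)$ diverges~\cite[Theorem~9.25]{KLW}. For $G_+$ this sum equals $\sum_x1/Q_x$, so $G_+$ is stochastically incomplete.

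On $G_-$, let $h$ solve $(\Delta+1)h=0$ with $h(0)=1$, and put $m_x=\sum_{i\le x}h(i)\mu(i)$. Then $h(x+1)-h(x)=2^xm_x$, so $1\le h(x+1)\le1+2^{x+1}m_x$ and
\[
 1+m_{x+1}\le(1+m_x)(1+1/Q_{x+1}).
\]
Hence $h\in\ell^1(X,\mu)$, and $e^th$ is a positive solution of the heat equation with integrable flux that violates~\eqref{eq:MB}.

Multiplying $w$ by a constant $c>0$ preserves both failures, while it multiplies $\Gamma$ and the curvature bound by $c$. So we may ignore constant factors in the bounds for $\Gamma\rho$ and for the curvature.

In (a) and (b) below we choose an increasing $b\colon[0,\infty)\to[1,\infty)$ with $b(r+1)\le Cb(r)$ and $\int_0^\infty\mathrm dr/b(r)<\infty$, and set
\[
 \rho(0)=0,\qquad\rho(x+1)=\rho(x)+\frac1{b(\rho(x))},\qquad Q_x=b(\rho(x))^2 .
\]
Then $\rho(x)\to\infty$, the jumps of $\rho$ are at most $1$, and $\Gamma\rho$ is bounded on both chains. Moreover,
\[
 \sum_x\frac1{Q_x}=\sum_x\frac{\rho(x+1)-\rho(x)}{b(\rho(x))}\le C\int_0^\infty\frac{\mathrm dr}{b(r)}<\infty .
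\]

\smallskip
\noindent\textbf{(a) The test in finite dimension is sharp.}
Let $k\in\mathcal K$ violate~\eqref{eq:VH} and take $b=\sqrt k$. By~\eqref{eq:trivial-CD}, both chains satisfy $\CD(-C_nk(\rho),n)$ for every $n$. Thus neither stochastic completeness nor the mass balance of Theorem~\ref{thm:C} follows from this curvature bound.

\smallskip
\noindent\textbf{(b) The test in infinite dimension is sharp.}
Let $k\in\mathcal K$ satisfy $\int_1^\infty\mathrm dr/(rk(r))<\infty$ and take $b(r)=1+\int_0^rk(s)\dd s$, which is admissible by~\eqref{eq:doubling} and~\eqref{eq:quotient}. Write $a_\pm=f(x\pm1)-f(x)$. On $G_+$, inequality~\eqref{eq:gamma2} gives $\Gamma_2f(0)\ge0$ and, for $x\ge1$,
\begin{align*}
 4\Gamma_2f(x)&\ge2Q_x(Q_{x+1}-3Q_x)a_+^2+Q_x(5Q_{x-1}-3Q_x)a_-^2+2Q_x^2(2a_++a_-)^2\\
 &\ge4Q_x^2(a_++a_-)^2-5Q_x(Q_x-Q_{x-1})a_-^2\\
 &\ge-10(Q_x-Q_{x-1})\,\Gamma f(x).
\end{align*}
Since $Q_x-Q_{x-1}\le2b(\rho(x))k(\rho(x))/b(\rho(x-1))\le2Ck(\rho(x))$, the stochastically incomplete chain $G_+$ satisfies $\CD(-5Ck(\rho),\infty)$.

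\smallskip
\noindent\textbf{(c) Finite dimension is needed in Theorem~\ref{thm:C}.}
Take $G_-$ with $Q_x=(x+1)^2$. A small multiple of $\log(1+x)$ is a gauge, so the chain is complete. By~\eqref{eq:gamma2}, $\Gamma_2f(0)\ge0$ and, for $x\ge1$,
\[
 4\Gamma_2f(x)\ge4Q_x^2(a_++a_-)^2+5Q_x(Q_{x+1}-Q_x)a_+^2-2Q_x(Q_x-Q_{x-1})a_-^2 .
\]
The right-hand side is positive, because $a_-^2\le2a_+^2+2(a_++a_-)^2$ and $Q_x-Q_{x-1}\le\min\{Q_x,Q_{x+1}-Q_x\}$. So this complete graph satisfies $\CD(0,\infty)$, and yet it carries a positive integrable solution of the heat equation that creates mass.
\end{example}

\end{document}
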